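\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{parts}{\begin{enumerate}\renewcommand{\theenumi}{\Roman{enumi}}}{\end{enumerate}}
\newcommand{\pA}{\hat p_A}
\newcommand{\pB}{\hat p_B}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Which error exponents can adaptive allocation attain in binary response trials?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a trial comparing two treatments with binary response, the probability of missing a true difference decreases exponentially with the sample size. Azriel, Mandel and Rinott computed the exponent for nonrandom allocations. We determine all the exponents that response-adaptive designs can attain, as functions of the two success probabilities. A single explicit condition is necessary and sufficient for one-sided testing, for two-sided testing, and for selecting the treatment with the higher observed success rate. In the testing problems the Wald test always suffices. It follows that the balanced design is the only admissible fixed allocation. We also find the largest fraction of the oracle exponent that can be guaranteed for all parameter values. It is $1/2$ for two-sided tests, where balance is optimal, and $3/4$ for one-sided tests, where fixed allocations guarantee at most $1/2$. For selection among $J$ treatments by an arbitrary rule it is exactly $1/J$, which improves a recent upper bound of order $1/\log J$.
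\end{abstract}

\vspace{0.5cm}\noindent KEYWORDS: adaptive design, admissibility, best-arm identification, Chernoff information, large deviations, Wald test.

\section{Introduction}

A trial with $n$ subjects compares two treatments, $A$ and $B$, whose success probabilities $\theta=(a,b)\in(0,1)^2$ are unknown. A \emph{design} specifies, for each $n$, how to assign each subject given the earlier assignments and responses, possibly with randomization. Let $N_A,N_B$ be the group sizes and $\pA,\pB$ the observed success rates, and put
\[
V=\frac{\pA(1-\pA)}{N_A}+\frac{\pB(1-\pB)}{N_B}.
\]
The one-sided Wald test rejects when $\pB-\pA>K\sqrt V$, and the two-sided test rejects when $|\pB-\pA|>K\sqrt V$.

\citet{AMR} asked whether adaptive designs improve the power of these tests. Their main theorem concerns nonrandom group sizes with $N_A/n\to t$. It states that the probability of a type II error is $\exp\{-nG_\theta(t)+o(n)\}$, where, in an equivalent form,
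\begin{equation}\label{eq:G}
G_\theta(t)=-\log\{a^tb^{1-t}+(1-a)^t(1-b)^{1-t}\}.
\end{equation}
They call this the Bahadur approach; the criterion is also that of \citet{HL}. The maximum $C(\theta)=\max_tG_\theta(t)$ is the Chernoff information. We call it the \emph{oracle exponent}, because the maximizer $\nu^*(\theta)$ is unknown to the experimenter. Since $\nu^*$ is usually near $1/2$, the authors recommend balance. Their theorem, however, does not cover adaptive designs. The exponent of such a design depends on how it behaves on rare, misleading samples, and cannot be read off its limiting allocation.

Later work has concentrated on selecting the better treatment, under the name of fixed-budget best-arm identification \citep{Qin}. \citet{Degenne} proved that no procedure attains $C(\theta)$ at every $\theta$. \citet{WAP} proved that no procedure dominates the balanced design. With three or more normal treatments balance can be dominated \citep{IQW}. For $J$ treatments, balance guarantees the fraction $1/J$ of the oracle exponent \citep{Degenne}, and for $J\ge3$ no procedure guarantees more than $(1+\frac18\log J)^{-1}$ \citep{Goldberger}. \citet{KTH} bounded the best guarantee by the value of a one-shot game, and expressed it implicitly as a limit of multi-stage games. \citet{KJH} showed that the one-shot value can be reached within a factor of two. To our knowledge, neither the set of attainable exponents nor the exact guarantee was known for two binary treatments.

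We give a necessary and sufficient condition for a function of $\theta$ to be attainable. Necessity rests on a standard change of measure \citep{KCG,Degenne}, applied at $a=b$ as in \citet{WAP}. The main work is sufficiency, which requires a design that ends with a suitable allocation along every misleading sequence of responses.

Section \ref{sec:main} states the characterization and Section \ref{sec:design} describes the design. Section \ref{sec:fixed} compares adaptive designs with fixed allocations. Section \ref{sec:select} treats arbitrary selection rules and any number of treatments, and Section \ref{sec:conc} concludes. The proofs are collected in the Appendix.

\section{The Attainable Exponents}\label{sec:main}

Let $\Theta_1=\{\theta:a<b\}$ and $\Theta_2=\{\theta:a\ne b\}$. We study three problems, each with its parameter set $\Theta$.
\begin{itemize}
\item[(T1)] \emph{One-sided testing}, with $\Theta=\Theta_1$. A procedure consists of any design and any test such that $\limsup_nP_{(p,p)}(\text{reject})<1$ for each $p\in(0,1)$. An error is a failure to reject.
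\item[(T2)] \emph{Two-sided testing}. The definitions are the same, with $\Theta=\Theta_2$.
\item[(S)] \emph{Selection}, with $\Theta=\Theta_2$. The treatment with the higher observed rate is selected, ties being broken in any way. A procedure is any design for which $\min(N_A,N_B)\ge r_n$ surely, for some $r_n\to\infty$. An error is the selection of the worse treatment.
\end{itemize}
The \emph{exponent} of a procedure is
\[
e(\theta)=\liminf_n-\frac1n\log P_\theta(\text{error}).
\]
A function $E:\Theta\to[0,\infty)$ is \emph{attainable} if some procedure has $e\ge E$ on all of $\Theta$.

Write $d(x,p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$ and
\[
D_\theta(t,x,y)=t\,d(x,a)+(1-t)\,d(y,b),\qquad t,x,y\in[0,1].
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
In each of the problems (T1), (T2) and (S), a function $E$ is attainable if and only if
\begin{equation}\label{eq:cond}
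\begin{gathered}
\text{for every $p\in(0,1)$ there is $t\in[0,1]$ such that}\\
t\,d(p,a)+(1-t)\,d(p,b)\ge E(a,b)\quad\text{for all }(a,b)\in\Theta.
\end{gathered}
\end{equation}
More precisely:
\begin{parts}
\item The exponent of every procedure satisfies \eqref{eq:cond}.
\item If $E$ satisfies \eqref{eq:cond}, then under the design of Section \ref{sec:design}, for every $\theta\in\Theta$ and every $K\ge0$,
\[
\liminf_n-\frac1n\log P_\theta\Big(\operatorname{sgn}(b-a)\,(\pB-\pA)\le K\sqrt V\Big)\ge E(\theta).
\]
\item Under that design $\min(N_A,N_B)\ge r_n$ for some $r_n\to\infty$, and $(\pB-\pA)/\sqrt V$ is asymptotically standard normal whenever $a=b$.
\end{parts}
\end{theorem}

Part III shows that the Wald tests keep their usual asymptotic levels. By part II, they attain everything that any other test can attain. No continuity or monotonicity of $E$ is assumed.

\begin{remark}
An equivalent statement is the following. For an arbitrary function $\nu:(0,1)\to[0,1]$ let
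\[
E_\nu(\theta)=\inf_{0<p<1}\big\{\nu(p)\,d(p,a)+(1-\nu(p))\,d(p,b)\big\}.
\]
Every $E_\nu$ is attainable, and the exponent of every procedure is at most some $E_\nu$. The constant function $\nu\equiv t$ gives $E_\nu=G_\theta(t)$, the exponent of \citet{AMR}. Thus the whole effect of adaptivity is to let the allocation depend on the common success rate when the two treatments look alike.
\end{remark}

\section{The Design}\label{sec:design}

Let $E$ satisfy \eqref{eq:cond}. In problem (T1), extend $E$ to $\Theta_2$ by setting it equal to zero when $a>b$. For $x\in(0,1)$ the set
\[
I(x)=\{t\in[0,1]:D_\theta(t,x,x)\ge E(\theta)\text{ for all }\theta\in\Theta_2\}
\]
is a nonempty closed interval. Let $\nu(x)$ be the point of $I(x)$ nearest to $1/2$. This choice has two properties that are specific to binary responses.

\begin{lemma}\label{lem:nu}
\begin{parts}
\item $\min(x,1-x)\le\nu(x)\le\max(x,1-x)$ for all $x\in(0,1)$.
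\item If $a<b<x\le1/2$, then $\nu(x)\,d(x,a)\ge E(a,b)$.
\end{parts}
\end{lemma}

The function $\nu$ may be discontinuous, so we interpolate it. Let $k=\lceil n^{1/8}\rceil+1$. Let $\nu_n$ agree with $\nu$ at $1/k,\dots,(k-1)/k$, be linear between these points, and be constant on $[0,1/k]$ and on $[1-1/k,1]$.

At any stage of the trial, using the current counts and rates, call $A$ \emph{short} if $N_A<n\,\nu_n(\pA)$, and call $B$ \emph{short} if $N_B<n\{1-\nu_n(\pB)\}$. A treatment with no subjects is short. The next subject is assigned by the first of the following rules that applies.
\begin{itemize}
\item[R1.] If some treatment is short, assign a short treatment.
\item[R2.] If $\pA$ and $\pB$ lie strictly on opposite sides of $1/2$, assign the treatment with fewer subjects.
\item[R3.] Assign the treatment whose observed rate is farther from $1/2$.
\end{itemize}
Any remaining choice may be made arbitrarily, for instance by a coin toss.

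Rule R1 resembles the usual tracking of an estimated target \citep{HR,KJH}, except that each treatment has a quota computed from \emph{its own} responses only. A treatment that is stopped at its quota keeps both its count and its rate. If the other treatment later reaches the same rate $x$, the final allocation is automatically close to $\nu_n(x)$. Rules R2 and R3 spend the subjects who remain after both quotas are met. They are chosen so that the outcomes in which the worse treatment is strictly ahead are also sufficiently unlikely.

\section{Comparison with Fixed Allocations}\label{sec:fixed}

A procedure is \emph{admissible} if no other procedure has an exponent that is at least as large on all of $\Theta$ and larger at some point.

\begin{theorem}\label{thm:adm}
\begin{parts}
\item In problems (T2) and (S), every procedure satisfies
\[
e(a,b)+e(b,a)\le2\,G_{(a,b)}(1/2)\qquad\text{for all }a\ne b.
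\]
\item In each of the three problems, the fixed allocation $t\in(0,1)$ is admissible if and only if $t=1/2$.
\end{parts}
\end{theorem}

By part I, whatever an adaptive design gains over balance at $(a,b)$, it loses at least as much at $(b,a)$. In part II, the admissibility of $t=1/2$ for selection is due to \citet{WAP}, and the proof for tests uses the same idea. The inadmissibility of the other allocations appears to be new. It applies in particular to the allocation $\nu^*(\theta_0)$ computed from a prior guess $\theta_0$, unless that allocation equals $1/2$.

Define the \emph{guaranteed efficiency} of a procedure as $\inf_{\theta\in\Theta}e(\theta)/C(\theta)$.

\begin{theorem}\label{thm:eff}
\begin{parts}
\item In problems (T2) and (S), the largest guaranteed efficiency is $1/2$, and the balanced design attains it.
\item In problem (T1), the largest guaranteed efficiency is $3/4$, and it is attained by an adaptive design with the Wald test. No fixed allocation guarantees more than $1/2$.
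\end{parts}
\end{theorem}

The value $3/4$ is obtained from \eqref{eq:cond} with $t=1/4$ for $p\le1/2$ and $t=3/4$ for $p>1/2$. The worst cases for balance involve success probabilities very close to $0$ or $1$. At moderate values there is little to gain: for $\theta=(0.7,0.9)$ we have $G_\theta(1/2)\approx0.0336$ and $C(\theta)\approx0.0338$.

\section{A Related Problem: Arbitrary Selection Rules}\label{sec:select}

Now let there be $J\ge2$ treatments, with success probabilities $\theta\in(0,1)^J$ and a unique best treatment $i$. We allow any design and any selection rule. If fixed fractions $t_1,\dots,t_J$ are used and the highest observed rate is selected, the exponent of incorrect selection is
\begin{equation}\label{eq:GJ}
\min_{j\ne i}\ \min_x\ \{t_i\,d(x,\theta_i)+t_j\,d(x,\theta_j)\}
\end{equation}
\citep{GJ}. The oracle exponent $C_J(\theta)$ is the supremum of \eqref{eq:GJ} over the fractions. For $J=2$ it equals $C(\theta)$.

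\begin{theorem}\label{thm:J}
For every $J\ge2$, every design and every selection rule,
\[
\inf_\theta\frac{e(\theta)}{C_J(\theta)}\le\frac1J .
\]
Equality holds for the balanced design with selection of the highest observed rate.
\end{theorem}

For binary responses this replaces the bound $(1+\frac18\log J)^{-1}$ of \citet{Goldberger} by the exact value. The guarantee $1/J$ of balance is due to \citet{Degenne}. He also showed that it is optimal in a different problem, that of deciding whether all means exceed a threshold. The use of parameters near the boundary is taken from his work.

One would like to extend Theorem \ref{thm:main} to arbitrary selection rules for two treatments. There are two natural conjectures, and both are false. The first is that \eqref{eq:cond} remains necessary, at least for consistent rules. This would imply the inequality in Theorem \ref{thm:adm}, part I, which the next result contradicts.

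\begin{proposition}\label{prop}
Let $a<b$ and $a+b\ne1$. There is a two-stage design with a selection rule whose exponent is positive on all of $\Theta_2$ and exceeds $G_{(a,b)}(1/2)$ at both $(a,b)$ and $(b,a)$.
\end{proposition}

The second conjecture is that the one-shot bound of \citet{KTH} can be attained. In the form given by \citet{Degenne}, it bounds the guaranteed efficiency of a consistent procedure by
\begin{equation}\label{eq:go}
\inf_{(x,y)\in\Theta_2}\ \max_{t\in[0,1]}\ \inf_{\theta:\,(b-a)(y-x)<0}\ \frac{D_\theta(t,x,y)}{C(\theta)}.
\end{equation}

\begin{proposition}\label{prop:go}
The quantity \eqref{eq:go} is at least $3/4$. It is therefore strictly larger than the best guaranteed efficiency, which is $1/2$.
\end{proposition}

\section{Conclusions}\label{sec:conc}

Condition \eqref{eq:cond} describes exactly what adaptive allocation can do for the exponent of the power in a trial with two binary treatments. For two-sided tests it supports the recommendation of \citet{AMR} against all adaptive competitors: balance is admissible, is minimax, and cannot be improved on average over the two labelings of the treatments. For one-sided tests adaptivity does help, raising the guaranteed efficiency from $1/2$ to $3/4$.

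The results concern exponential rates, with levels controlled asymptotically at each null value. They do not compare powers at small sample sizes. For arbitrary selection rules we have found the exact guarantee but not the whole set of attainable exponents, and an explicit description of that set remains open.

\appendix
\section{Appendix}

We represent the responses by independent Bernoulli sequences, one for each treatment, which the design reads in order. The number of successes among the first $j$ terms for treatment $i$ is denoted by $S_i(j)$.

Let $\eta(x)=\log\{x/(1-x)\}$. For $\theta\in\Theta_2$ put $L=\eta(b)-\eta(a)$, and define $q_t$ by $\eta(q_t)=t\eta(a)+(1-t)\eta(b)$. Let $m$ be the point between $a$ and $b$ at which $d(m,a)=d(m,b)$. The identity
\begin{equation}\label{eq:three}
d(x,p)=d(x,z)+d(z,p)+(x-z)\{\eta(z)-\eta(p)\}
\end{equation}
gives
\begin{equation}\label{eq:id}
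d(x,a)-d(x,b)=L(x-m),\qquad D_\theta(t,x,x)=G_\theta(t)+d(x,q_t).
\end{equation}
Consequently $G_\theta(t)\le D_\theta(t,m,m)=d(m,a)$, with equality exactly when $q_t=m$. Hence
\[
C=d(m,a)=d(m,b),\qquad L\nu^*=\eta(b)-\eta(m),\qquad D_\theta(\nu^*,x,x)\ge C\ \text{ for all }x.
\]
Taking $p=m$ in \eqref{eq:cond} shows that $E\le C$.

We use two symmetries: exchanging the treatments, and exchanging success with failure. Each transforms a function satisfying \eqref{eq:cond} on $\Theta_2$ into another such function, and transforms the design accordingly. Their composition, called the \emph{reflection}, maps $(a,b)$ to $(1-b,1-a)$, $m$ to $1-m$ and $\nu^*$ to $1-\nu^*$, and it preserves $C$.

\begin{lemma}\label{lem:ineq}
Let $a<b$.
\begin{parts}
\item $\nu^*$ lies between $m$ and $1/2$, and $\nu^*\ne1/2$ if $m\ne1/2$.
\item If $b\le1/2$, then $d(b,a)\ge4C$.
\item If $\nu^*<1/4$, then $L\nu^*>4/3$.
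\item If $p\le1/2$, then $d(p,a)+3\,d(p,b)\ge3C$.
\end{parts}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:ineq}.} Let $\Lambda(s)=\log\{me^{(1-m)s}+(1-m)e^{-ms}\}$. This is the divergence $d(m,\cdot)$ at the point with logit $\eta(m)+s$. It is strictly convex, with minimum $0$ at $s=0$. With $\alpha=L\nu^*$ and $\beta=L(1-\nu^*)$ we have $\Lambda(\alpha)=\Lambda(-\beta)=C$. Also $\Lambda''(s)=w(\eta(m)+s)$, where $w(z)=e^z/(1+e^z)^2$ is even, decreases in $|z|$, and satisfies $|(\log w)'|\le1$.

\emph{Part I.} By reflection assume $m\le1/2$. For $s>0$,
\[
e^{\Lambda(s)}-e^{\Lambda(-s)}=2\{m\sinh((1-m)s)-(1-m)\sinh(ms)\}\ge0,
\]
with strict inequality if $m<1/2$, because $\sinh(cs)/c$ increases in $c>0$. Hence $\alpha\le\beta$, that is, $\nu^*\le1/2$, strictly if $m<1/2$. Next,
\[
e^{\Lambda(-(1-m)L)}-e^{\Lambda(mL)}=e^{m(1-m)L}\big\{(1-m)(1-e^{-mL})-m(1-e^{-(1-m)L})\big\}\ge0,
\]
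because $(1-e^{-cL})/c$ decreases in $c>0$. If $\nu^*<m$, we would obtain $\Lambda(\alpha)<\Lambda(mL)\le\Lambda(-(1-m)L)<\Lambda(-\beta)$, a contradiction.

\emph{Part II.} Here $m<1/2$, so $\nu^*\le1/2$. Since $\eta$ is concave on $(0,1/2]$,
\[
C=\int_m^b\{\eta(b)-\eta(z)\}\,dz\le\tfrac12(b-m)L\nu^*\le\tfrac14L(b-m)=\tfrac14d(b,a).
\]

\emph{Part III.} Let $h(s)=(e^s-1-s)/s^2=\int_0^1(1-u)e^{su}\,du$, an increasing function. The bound on $(\log w)'$ gives
\[
\Lambda(\alpha)\le m(1-m)\,\alpha^2h(\alpha),\qquad \Lambda(-3\alpha)\ge m(1-m)\,9\alpha^2h(-3\alpha).
\]
If $\alpha\le4/3$, then $h(\alpha)\le h(4/3)<1<27/16<9h(-4)\le9h(-3\alpha)$. Thus $\Lambda(-\beta)=\Lambda(\alpha)<\Lambda(-3\alpha)$, so $\beta<3\alpha$ and $\nu^*>1/4$.

\emph{Part IV.} By \eqref{eq:id} the left side is smallest at $p=q_{1/4}$, so we may assume that $p\le\min(q_{1/4},1/2)$. If $p\le m$, then $d(p,b)\ge C$ and the claim follows. Otherwise $m<1/2$, so $\nu^*\le1/2$. Put $r=\eta(b)-\eta(p)$ and $\delta=\eta(p)-\eta(m)$. Then $r\ge L/4$ and $r+\delta=L\nu^*\le L/2$, so $\delta\le r$.

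Since $\eta(p)\le0$, the function $f(s)=w(\eta(p)-s)$ decreases on $s\ge0$, and $w(\eta(p)+s)\ge f(s)$. Integrating on the logit scale,
\begin{gather*}
d(p,b)=\int_0^r(r-s)\,w(\eta(p)+s)\,ds\ge\int_0^\delta(r-s)f(s)\,ds,\\
p-m=\int_0^\delta f(s)\,ds,\qquad C-d(p,b)=\int_0^\delta(r+s)f(s)\,ds.
\end{gather*}
By \eqref{eq:id},
\begin{align*}
d(p,a)+3d(p,b)-3C&=d(p,b)+L(p-m)-3\{C-d(p,b)\}\\
&\ge\int_0^\delta(L-2r-4s)f(s)\,ds\ge\int_0^\delta(2\delta-4s)f(s)\,ds.
\end{align*}
The last integral is nonnegative, because $f$ decreases and $2\delta-4s$ is antisymmetric about $\delta/2$. \qed

\pf{Proof of Lemma \ref{lem:nu}.} Call $\theta\in\Theta_2$ \emph{upper at $x$} if $d(x,b)>d(x,a)$. For such $\theta$, the inequality $D_\theta(t,x,x)\ge E(\theta)$ has the form $t\le u_\theta(x)$. It holds at $t=\nu^*(\theta)$, so $u_\theta(x)\ge\nu^*(\theta)$. Since $I(x)$ is nonempty, its right endpoint $u(x)$ is the infimum of $1$ and of the numbers $u_\theta(x)$ with $\theta$ upper at $x$. Moreover, $\nu(x)\ge\min\{u(x),1/2\}$.

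By \eqref{eq:id} and Lemma \ref{lem:ineq}, part I, a parameter that is upper at $x$ is of one of two kinds:
\begin{equation}\label{eq:kinds}
\begin{aligned}
&a<b,\quad x<m,\quad \nu^*\ge\min(m,1/2);\qquad\text{or}\\
&a>b,\quad x>m,\quad \nu^*\ge\min(1-m,1/2).
\end{aligned}
\end{equation}
In both cases $\nu^*\ge\min(x,1-x)$. This gives the lower bound in part I. The upper bound follows by exchanging the treatments.

For part II, let $a_0<b_0<x\le1/2$, and put $t=\min\{u(b_0),1/4\}$. Since $u(b_0)\in I(b_0)$, we have $u(b_0)\,d(b_0,a_0)\ge E(a_0,b_0)$. By Lemma \ref{lem:ineq}, part II, also $d(b_0,a_0)/4\ge E(a_0,b_0)$. Thus $t\,d(b_0,a_0)\ge E(a_0,b_0)$. The function $d(\cdot,a_0)$ is convex and vanishes at $a_0$, so $d(x,a_0)/x\ge d(b_0,a_0)/b_0$. It therefore suffices to prove that $\nu(x)\ge tb_0/x$. This will follow if $u_\theta(x)\ge tb_0/x$ for every $\theta$ that is upper at $x$.

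The last inequality is clear if $\nu^*(\theta)\ge1/4$. Otherwise, since $x\le1/2$, \eqref{eq:kinds} shows that $\theta$ is of the first kind and that $x<m<1/4$. Then $\theta$ is upper at every $y\in(0,m)$, and \eqref{eq:three} and \eqref{eq:id} give
\[
L\,u_\theta(y)=\frac{d(y,b)-E(\theta)}{m-y}=\frac{C-E(\theta)}{m-y}+\frac{d(y,m)}{m-y}+L\nu^*.
\]
The function $y\{C-E(\theta)\}/(m-y)$ is nondecreasing. Using $d(y,m)+d(m,y)=(m-y)\{\eta(m)-\eta(y)\}$ and $d(m,y)\le(m-y)^2/\{y(1-y)\}$, we find
\[
\frac{d}{dy}\Big[y\Big\{\frac{d(y,m)}{m-y}+L\nu^*\Big\}\Big]=\frac{d(y,m)}{m-y}+L\nu^*-\frac{y\,d(m,y)}{(m-y)^2}\ge L\nu^*-\frac1{1-y}.
\]
This is positive by Lemma \ref{lem:ineq}, part III, because $y<1/4$. Hence $y\,u_\theta(y)$ increases on $(0,m)$, and $x\,u_\theta(x)\ge b_0u_\theta(b_0)\ge b_0t$. \qed

\medskip
The next lemma is a version of the standard change-of-measure bound.

\begin{lemma}\label{lem:com}
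Fix a design and $\lambda=(x,y)\in(0,1)^2$. Let $\mathcal A_n$ be events determined by the data and the randomization of the $n$th trial, with $\limsup_nP_\lambda(\mathcal A_n)>0$. Then there is $t\in[0,1]$ such that
\[
\liminf_n-\frac1n\log P_\theta(\mathcal A_n)\le D_\theta(t,x,y)\qquad\text{for all }\theta\in(0,1)^2.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:com}.} Choose a subsequence along which $P_\lambda(\mathcal A_n)$ is bounded away from zero and $t_n=\mathbb E_\lambda(N_A/n\mid\mathcal A_n)$ converges, say to $t$. The log likelihood ratio of the data is
\[
\log\frac{dP_\lambda}{dP_\theta}=N_A\,d(x,a)+N_B\,d(y,b)+M_n.
\]
Under $P_\lambda$, the term $M_n$ is a sum of $n$ bounded martingale differences. Along the subsequence, therefore, $\mathbb E_\lambda(|M_n|\mid\mathcal A_n)=O(\sqrt n)$. Jensen's inequality gives
\[
\log P_\theta(\mathcal A_n)\ge\log P_\lambda(\mathcal A_n)-nD_\theta(t_n,x,y)-O(\sqrt n),
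\]
and the lemma follows. \qed

\pf{Proof of Theorem \ref{thm:main} part I.} For (T1) and (T2), apply Lemma \ref{lem:com} with $\lambda=(p,p)$ to the event that the test does not reject.

For (S), fix $p$ and $\delta$ in $(0,1)$, and put $\varepsilon=\delta\min(p,1-p)/3$. By the strong law there is $M$ such that, with $P_{(p,p)}$-probability at least $1/2$, we have $|S_i(j)-pj|\le\varepsilon j+M$ for all $j$ and both $i$. Let $\mathcal A_n$ be the event that this inequality holds at the two counts reached after $n-\lceil\delta n\rceil$ subjects.

Suppose that $\mathcal A_n$ occurs, and that each remaining subject succeeds if given $A$ and fails if given $B$. If $R_i$ of these subjects receive treatment $i$, then
\[
\pA\ge p-\varepsilon-\frac M{r_n}+(1-p)\frac{R_A}n,\qquad \pB\le p+\varepsilon+\frac M{r_n}-p\frac{R_B}n.
\]
Thus $\pA-\pB\ge\varepsilon-2M/r_n$, and $A$ is selected when $n$ is large. The opposite continuation leads in the same way to the selection of $B$. Under $\theta$, each continuation has conditional probability at least $c_\theta^{\lceil\delta n\rceil}$, where $c_\theta=\min(a,b,1-a,1-b)$. Hence Lemma \ref{lem:com} gives a number $t_\delta$, not depending on $\theta$, such that
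\[
e(\theta)\le D_\theta(t_\delta,p,p)+\delta\log(1/c_\theta)\qquad\text{for all }\theta\in\Theta_2.
\]
Let $\delta\to0$ along a sequence for which $t_\delta$ converges.

\pf{Proof of part II.} By Lemma \ref{lem:nu}, $1/k\le\nu_n\le1-1/k$. If the final $N_A$ is below $n/k$, then $A$ was short throughout, so $B$ received subjects only while it was short, and $N_B<n(1-1/k)+1$. The same holds with the treatments exchanged. Therefore
\begin{equation}\label{eq:counts}
\min(N_A,N_B)\ge n/k-1\to\infty .
\end{equation}
In particular $V\to0$ uniformly, and the last response in each group changes the rate of that group by $o(1)$.

\emph{Limit pairs.} Call $(x,s)\in[0,1]^2$ a \emph{limit pair} if $x_n\to x$ and $\nu_n(x_n)\to s$ along some subsequence, for some points $x_n$. Every limit pair satisfies
\begin{itemize}
\item[(L1)] $D_\theta(s,x,x)\ge E(\theta)$ for all $\theta\in\Theta_2$;
\item[(L2)] $\min(x,1-x)\le s\le\max(x,1-x)$;
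\item[(L3)] $s\,d(x,a)\ge E(a,b)$ whenever $a<b<x\le1/2$.
\end{itemize}
Indeed, $\nu_n(x_n)$ is a convex combination of values of $\nu$ at grid points that tend to $x$, and the inequalities are linear in $s$ and continuous in $x$. So (L1) follows from the definition of $\nu$. Properties (L2), and (L3) for $x<1/2$, follow from Lemma \ref{lem:nu}. For $x=1/2$, (L2) gives $s=1/2$, and (L3) follows from $d(1/2,a)\ge d(b,a)\ge4C$.

\emph{Reduction to a deterministic statement.} By symmetry assume that $a<b$. The probability of ending with $N_A=j$, $\pA=x$ and $\pB=y$ is at most
\[
P_\theta\{S_A(j)=jx\}\,P_\theta\{S_B(n-j)=(n-j)y\}\le\exp\{-nD_\theta(j/n,x,y)\},
\]
and there are at most $(n+1)^3$ such triples. By compactness it is enough to prove the following claim. \emph{If, along a subsequence, possible runs of the design end with $N_A/n\to t$, $\pA\to x$ and $\pB\to y$, where $y\le x$, then $D_\theta(t,x,y)\ge E(\theta)$.}

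If $y\le m\le x$, then both $d(x,a)$ and $d(y,b)$ are at least $C\ge E(\theta)$, and the claim holds. The cases $x<m$ and $m<y$ are exchanged by reflection, so assume that $m<y\le x$. Then $d(x,a)\ge d(y,a)>d(y,b)$. Hence $D_\theta(s,x,y)$ increases in $s$ and is at least $D_\theta(s,y,y)$. The claim thus holds in each of the following situations:
\begin{itemize}
\item[(i)] there is a limit pair $(y,s)$ with $s\le t$, by (L1);
\item[(ii)] $t\ge\max(y,1/2)$, because then $t\ge\nu^*$ by Lemma \ref{lem:ineq}, part I, and $D_\theta(\nu^*,y,y)\ge C$.
\end{itemize}

\emph{The last subject assigned to $B$.} Just before this subject, the count of $B$ is $N_B-1$, and the rate of $B$ tends to $y$. Pass to a further subsequence along which the same rule made the assignment, the count of $A$ at that moment divided by $n$ tends to some $r\le t$, and the rate of $A$ at that moment tends to some $x'$. We may assume that the values of $\nu_n$ at both rates converge as well.

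Suppose that the rule was R1. Then $B$ was short, so there is a limit pair $(y,s)$ with $1-t\le1-s$. This is situation (i).

Under R2 or R3, treatment $A$ was not short. Hence there is a limit pair $(x',s')$ with $s'\le r\le t$.

Suppose that the rule was R2. Then $1-t\le r\le t$, so $t\ge1/2$. If $y\le1/2$, we are in situation (ii). If $y>1/2$, then $x'\le1/2$, and (L2) gives $x'\le s'\le r$. The number of failures on $A$ cannot decrease during the trial, so
\[
t(1-x)\ge r(1-x')\ge r(1-r)\ge t(1-t).
\]
Thus $t\ge x\ge y$, which is again situation (ii).

Finally, suppose that the rule was R3. Then the rate of $A$ lay between $1/2$ and the rate of $B$, endpoints included. If $x'=y$, we are in situation (i). So let $x'\ne y$. For large $n$, after the response of this subject, the rate of $A$ still lies between $1/2$ and the rate of $B$, and the two rates differ. Also, $A$ is still not short. Rules R1--R3 would therefore assign the next subject to $B$ again. It follows that there was no next subject, so $x'=x$. Since $x$ lies between $1/2$ and $y$, and $y<x$, we have $y<x\le1/2$. If $x\le b$, then $d(y,b)\ge d(x,b)$, and (L1) gives
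\[
D_\theta(t,x,y)\ge D_\theta(s',x,y)\ge D_\theta(s',x,x)\ge E(\theta).
\]
If $x>b$, then (L3) gives $D_\theta(t,x,y)\ge s'\,d(x,a)\ge E(\theta)$. The claim is proved.

\pf{Proof of part III.} The first assertion is \eqref{eq:counts}. Let $a=b=p$. By Hoeffding's inequality, with probability tending to one,
\[
|S_i(j)/j-p|\le n^{-1/3}\qquad\text{for $i=A,B$ and }n/k-2\le j\le n.
\]
The function $\nu_n$ is $k$-Lipschitz, so on this event its values at all these rates are within $kn^{-1/3}$ of $\nu_n(p)$. When the last subject of group $A$ was assigned, either $A$ was short or $B$ was not short. In both cases $N_A\le n\nu_n(p)+kn^{2/3}+1$. The same argument applies to $B$, and so
\[
|N_A-n\nu_n(p)|\le kn^{2/3}+1=o(n/k).
\]
Put $n_A=\lfloor n\nu_n(p)\rfloor$ and $n_B=n-n_A$. These numbers are nonrandom and at least $n/k-1$, and $N_i/n_i\to1$ in probability. As in \citet{Anscombe}, Kolmogorov's maximal inequality gives
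\[
S_i(N_i)-pN_i=S_i(n_i)-pn_i+o_P(\sqrt{n_i}).
\]
Moreover $V/\{p(1-p)(1/n_A+1/n_B)\}\to1$ in probability. The Wald statistic therefore has the same limit as with the fixed group sizes $n_A$ and $n_B$, which is standard normal. \qed

\pf{Proof of Theorem \ref{thm:adm}.} For part I, apply \eqref{eq:cond} at $p=q_{1/2}$ to both $(a,b)$ and $(b,a)$, and add. The result is $e(a,b)+e(b,a)\le d(p,a)+d(p,b)=2G_\theta(1/2)$.

For part II, fix $p\in(0,1)$ and $t\in[0,1]$. Let $\eta(a)=\eta(p)-(1-t)L$ and $\eta(b)=\eta(p)+tL$. As $L\downarrow0$, Taylor expansion gives
\begin{equation}\label{eq:local}
\begin{aligned}
D_\theta(t,p,p)&=\tfrac12p(1-p)\,t(1-t)L^2+o(L^2),\\
G_\theta(1/2)&=\tfrac18p(1-p)L^2+o(L^2).
\end{aligned}
\end{equation}
If a procedure has $e(\theta)\ge G_\theta(1/2)$ on $\Theta$, then \eqref{eq:local} forces $t=1/2$ in \eqref{eq:cond} for every $p$. Taking $p=q_{1/2}$ gives $e(\theta)\le G_\theta(1/2)$ on $\Theta$. Thus balance is admissible.

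Now let $0<t<1/2$; the case $t>1/2$ follows by reflection. For $E(\theta)=G_\theta(t)$, the interval $I(x)$ contains $t$. By Lemma \ref{lem:nu} it also contains a point that is at least $\min(x,1-x)$. It therefore contains
\[
\tilde\nu(x)=\max\{t,\min(x,1-x)\}.
\]
Hence $\tilde E(\theta)=\min_{0\le x\le1}D_\theta(\tilde\nu(x),x,x)$ is at least $G_\theta(t)$ for all $\theta$, and $\tilde E$ is attainable by Theorem \ref{thm:main}.

Take $\theta=(a,1-a)$ with $t<a<1/2$. Then $G_\theta$ is strictly increasing on $[0,1/2]$. By \eqref{eq:id}, the equality $D_\theta(\tilde\nu(x),x,x)=G_\theta(t)$ requires both $\tilde\nu(x)=t$ and $x=q_t$. But $q_t\in[a,1-a]$, where $\tilde\nu>t$. So $\tilde E(\theta)>G_\theta(t)$. \qed

\pf{Proof of Theorem \ref{thm:eff}.} Put $\ell(b)=-\log(1-b)$. For fixed $b$ and $t\in(0,1)$, as $a\to0$,
\begin{equation}\label{eq:edge}
G_\theta(t)\to(1-t)\,\ell(b),\qquad d(a,b)\to\ell(b),\qquad C(\theta)\to\ell(b).
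\end{equation}
The first limit follows from \eqref{eq:G}. The third follows from the other two, since $G_\theta(t)\le C(\theta)\le d(a,b)$ for all $t$.

Because $G_\theta$ is concave and nonnegative, $G_\theta(1/2)\ge C(\theta)/2$. On the other hand, Theorem \ref{thm:adm} gives $\min\{e(a,b),e(b,a)\}\le G_\theta(1/2)$, and $G_\theta(1/2)/C(\theta)\to1/2$ by \eqref{eq:edge}. This proves part I.

For part II, Lemma \ref{lem:ineq}, part IV, shows that $E=3C/4$ satisfies \eqref{eq:cond} on $\Theta_1$ with $t=1/4$ when $p\le1/2$. By reflection, $t=3/4$ works when $p>1/2$. So $3C/4$ is attainable.

Suppose that $cC$ is attainable for some $c>3/4$, and let $t(p)$ be given by \eqref{eq:cond}. By \eqref{eq:local} we have $4t(p)\{1-t(p)\}\ge c$, so $t(p)>1/4$ for all $p$. The parameter $\theta=(p,1/2)$ gives $\{1-t(p)\}\,d(p,1/2)\ge c\,C(p,1/2)$. By \eqref{eq:edge}, $\limsup_{p\to0}t(p)\le1-c<1/4$, a contradiction.

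Finally, by \eqref{eq:edge} and its reflection, the fixed allocation $t$ guarantees at most $\min(t,1-t)\le1/2$. \qed

\pf{Proof of Theorem \ref{thm:J}.} With equal fractions, \eqref{eq:GJ} is at least $C_J(\theta)/J$, because no fraction exceeds one. It remains to prove the upper bound.

For $\varepsilon<q$, let $\theta^i(q,\varepsilon)$ have coordinate $i$ equal to $q$ and all other coordinates equal to $\varepsilon$. Give a fraction $\gamma$ to each inferior treatment, use \eqref{eq:edge}, and then let $\gamma\to0$. This shows that
\begin{equation}\label{eq:CJ}
\liminf_{\varepsilon\to0}C_J(\theta^i(q,\varepsilon))\ge\ell(q).
\end{equation}

Fix $0<\varepsilon<q<1/2$, and put $n_0=\lceil n/J\rceil$. If all responses are failures, some treatment is the first to receive $n_0$ subjects. Choose $i=i(n)$ so that this treatment is $i$ with probability at least $1/J$ over the randomization. Let $H$ be the event that
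\begin{itemize}
\item treatment $i$ is the first to receive $n_0$ subjects, and its first $n_0$ responses are failures; and
\item all responses to the other treatments, throughout the trial, are failures.
\end{itemize}
Under $\theta^i(q,\varepsilon)$ the probability of $H$ is at least $J^{-1}(1-q)^{n_0}(1-\varepsilon)^n$.

On $H$, some $j\ne i$ has $N_j\le(n-n_0)/(J-1)\le n/J$. Thus $H$ is covered by the $J$ events
\[
H_i=H\cap\{i\text{ is not selected}\},\qquad H_j=H\cap\{i\text{ is selected},\ N_j\le n/J\}\quad(j\ne i).
\]
One of them has probability at least $\pi_n=J^{-2}(1-q)^{n_0}(1-\varepsilon)^n$ under $\theta^i(q,\varepsilon)$.

If this event is $H_i$, the error probability at $\theta^i(q,\varepsilon)$ is at least $\pi_n$. If it is $H_j$ with $j\ne i$, consider the parameter $\theta^j(1/2,q)$, at which selecting $i$ is an error. Treatment $i$ has success probability $q$ under both parameters, and the other treatments produce only failures on $H$. So on $H_j$ the likelihood ratio of $\theta^j(1/2,q)$ to $\theta^i(q,\varepsilon)$ is at least $2^{-n/J}(1-q)^n$. The error probability at $\theta^j(1/2,q)$ is then at least $2^{-n/J}(1-q)^n\pi_n$.

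Only $2J$ parameters are involved, so one of these conclusions holds at the same parameter for infinitely many $n$. Hence, for some $i$ or some $j$,
\[
e(\theta^i(q,\varepsilon))\le\frac{\ell(q)}J+\ell(\varepsilon)\qquad\text{or}\qquad e(\theta^j(1/2,q))\le\frac{\ell(1/2)}J+3\ell(q).
\]
Divide by the corresponding values of $C_J$. Let $\varepsilon\to0$ and then $q\to0$, and apply \eqref{eq:CJ}. \qed

\pf{Proof of Proposition \ref{prop}.} By reflection assume that $a+b<1$. Then $d(1/2,a)>d(1/2,b)$, so $m<1/2$ by \eqref{eq:id}, and $\nu^*<1/2$ by Lemma \ref{lem:ineq}. Thus $p_0=q_{1/2}$ is less than $m$, and $G_0=G_{(a,b)}(1/2)$ is less than $C$. Put $\sigma=(m-p_0)/2$, and choose $\delta\in(0,1)$ with $(1-\delta)(G_0+2\sigma^2)>G_0$.

In the first stage give each treatment $\lfloor(1-\delta)n/2\rfloor$ subjects. Let $x$ and $y$ be the rates on $A$ and $B$, and put $\bar x=(x+y)/2$ and $\Delta=|x-y|$. The \emph{leader} is $A$ if $x\ge y$, and $B$ otherwise. In the second stage give all remaining subjects the other treatment, and let $z$ be their success rate. Select the leader unless
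\[
|\bar x-p_0|\le\sigma\qquad\text{and}\qquad\delta(z-m)>(1-\delta)\Delta/2,
\]
in which case select the other treatment.

Under any parameter in $\Theta_2$, outside an event of exponentially small probability, the better treatment leads and $z<\bar x$. The leader is overturned only if $z>m>\bar x$. So the exponent is positive on $\Theta_2$.

Now let $\theta=(a,b)$. Counting outcomes as in the proof of Theorem \ref{thm:main}, the exponent is at least the infimum, over erroneous outcomes, of the cost
\[
(1-\delta)D_\theta(1/2,x,y)+\delta\,d(z,c),
\]
where $c=b$ if $A$ leads and $c=a$ if $B$ leads. By \eqref{eq:three} and \eqref{eq:id},
\[
D_\theta(1/2,x,y)\ge G_0+d(\bar x,p_0)+L(x-y)/4.
\]
Let $f(z)=d(z,b)+L\max(z-m,0)/2$. For $z\le m$ we have $f(z)\ge d(m,b)=C$. For $z\ge m$ we have $f(z)=G_0+d(z,p_0)\ge G_0+d(m,p_0)=C$. An error can occur in three ways.
\begin{itemize}
\item $A$ leads and $|\bar x-p_0|>\sigma$. By Pinsker's inequality the cost is at least $(1-\delta)(G_0+2\sigma^2)$.
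\item $A$ leads and $(1-\delta)\Delta/2\ge\delta(z-m)$. The cost is at least $(1-\delta)G_0+\delta f(z)$.
\item $B$ leads and $(1-\delta)\Delta/2<\delta(z-m)$. Then $z>m$, and the cost is at least $(1-\delta)G_0+\delta\{d(z,a)-L(z-m)/2\}=(1-\delta)G_0+\delta f(z)$.
\end{itemize}
The exponent is therefore at least $\min\{(1-\delta)(G_0+2\sigma^2),\,(1-\delta)G_0+\delta C\}>G_0$. These bounds allow $\Delta=0$ in every case, so they apply equally to $(b,a)$. \qed

\pf{Proof of Proposition \ref{prop:go}.} By symmetry it is enough to consider $x>y$. Take the one-sided Wald procedure with exponent at least $3C/4$ on $\Theta_1$. By \eqref{eq:counts} its estimates are consistent, so under $\lambda=(x,y)$ it fails to reject with probability tending to one. Lemma \ref{lem:com} then gives $t$ with $D_\theta(t,x,y)\ge3C(\theta)/4$ for all $\theta\in\Theta_1$. The second assertion is Theorem \ref{thm:J} with $J=2$. \qed

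\end{document}
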